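\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\pr{\noindent\textit{Proof} : }
\newcommand\Aut{\operatorname{Aut}}
\newcommand\saw[1]{(\!(#1)\!)}
\newcommand\fr[1]{\langle #1\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\H{\mathrm{H}}
\def\e{\mathbf{e}}
\def\X{\widetilde{X}}

\begin{document}
\title{Rationality of threefolds with an empty Newton simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Delsarte threefold is a hypersurface in the torus $(\C^*)^4$ with an equation
\[x^{m_0}+x^{m_1}+x^{m_2}+x^{m_3}+x^{m_4}=0\ ,\]
where the exponents $m_i\in\Z^4$ are the vertices of a 4-dimensional simplex $\Delta$. The simplex is \emph{empty} if it contains no other lattice point. It has \emph{width one} if it lies between two consecutive lattice hyperplanes; the equation is then linear in a suitable variable, so the threefold is rational. We show that an empty simplex of larger width always gives a non-rational threefold.

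In lower dimension the question does not arise, because empty triangles and tetrahedra have width one \cite{W}. In dimension 4 there are infinitely many empty simplices of width two, 178 of width three and one of width four \cite{IS}. Particular cases are accessible through general theorems on cubics \cite{CG}, weighted Fano hypersurfaces \cite{CP} or conic bundles (see \cite{CKPZ} for recent progress). These require a good birational model, to be found case by case, and to our knowledge no criterion covering all empty simplices was known.

The problem appears in two places. The degeneration method of Nicaise and Ottem \cite{NO} studies a hypersurface by subdividing its Newton polytope. An empty simplex cannot be subdivided, so it has to be treated by other means; Moe \cite{M} discusses this difficulty and collects examples. Secondly, the hypersurfaces $\sum x_i^{k_i}x_{i+1}=0$ of Koll\'ar have an empty Newton simplex when their geometric genus is zero. Koll\'ar proved that they are rational when a certain integer $w^*$ is equal to 1 (\cite{K2}, thm.~39), and Urz\'ua and Y\'a\~nez found all the rational ones in dimension two \cite{UY}. We find all the rational ones in dimension three. We also settle the case of an arbitrary simplex whose volume has no small prime factor; the remaining non-empty simplices are not treated here.

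Our obstruction is that of Clemens and Griffiths. To apply it we use the technique of Beauville \cite{B} and Zarhin \cite{Z}: a group acting on a product of Jacobians permutes the factors, and by the Torelli theorem the stabilizer of a factor acts, up to sign, on the curve. Here the group is cyclic, and its order gives no contradiction. Instead we determine the third integral homology group as a module over the group ring, and deduce that the factors would have to be permuted transitively. The Hodge types of the eigenvectors then give a linear relation between Bernoulli functions, which forces the width to be one.

\section*{The result}

Let $n$ be the normalized volume of $\Delta$, and $X$ the closure of our hypersurface in the toric variety $\P_\Delta$. We choose a projective toric resolution of $\P_\Delta$, and denote by $\X$ the inverse image of $X$. We will see below that $\pi:\X\to X$ is a resolution. A variety is \emph{ruled} if it is birational to a product $Y\times\P^1$.

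\begin{thm}
Assume that $\Delta$ is empty, or that all the prime factors of $n$ are $\geq 17$. The following conditions are equivalent:

{\rm (i)} $X$ is rational;

{\rm (ii)} $X$ is ruled;

{\rm (iii)} $h^{3,0}(\X)=0$, and the intermediate Jacobian $J\X$ is a (possibly empty) product of Jacobians of curves, as a principally polarized abelian variety;

{\rm (iv)} $\Delta$ has width one.
\end{thm}

By a theorem of Matsusaka, the reduced components of a degeneration of geometrically ruled varieties are ruled (\cite{K1}, IV.1.6). Letting all coefficients but five tend to zero, we get a combinatorial test for other Newton polytopes:

\begin{cor}
Let $\Pi\subset\mathbb{R}^4$ be a lattice polytope containing an empty $4$-simplex of width $\geq 2$. A very general Laurent polynomial with Newton polytope $\Pi$ defines a threefold which is not ruled.\qed
\end{cor}

Next let $k_i$ ($i\in\Z/5$) be integers $\geq 2$. The polynomial $\sum x_i^{k_i}x_{i+1}$ is homogeneous, say of degree $d$, for a unique system of positive weights $(w_i)$ without common factor. It defines the \emph{Koll\'ar threefold} in $\P(w_0,\ldots,w_4)$. Put $w^*=(k_0\cdots k_4+1)/d$.

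\begin{cor}\label{kol}
The Koll\'ar threefold is rational if and only if $k_i\equiv 1$ or $k_ik_{i+1}\equiv -1 \pmod{w^*}$ for some $i$.
\end{cor}
(These are the congruences found for surfaces in \cite{UY}. The proof is given after that of the theorem.)

\medskip
We begin by writing $X$ as a quotient of a Fermat threefold, as Shioda does for surfaces \cite{S2}. The map $x\mapsto (x^{m_0}:\ldots:x^{m_4})$ is an isogeny from $T=(\C^*)^4$ onto the torus of $\P^4$, with kernel a group $G$ of order $n$. It extends to a quotient map $\P_\Delta\to\P_\Delta/G=\P^4$, and $X$ is the inverse image of the hyperplane $\sum z_i=0$. This hyperplane is transversal to the torus orbits, hence so is $\X$; therefore $\X$ is smooth and birational to $X$. The group $G$ acts on both.

The map $\P^4\to\P^4$ given by $z_i=y_i^n$ factors through $\P_\Delta$. Thus $X=F/K$, where $F$ is the Fermat threefold $\sum y_i^n=0$ and $K$ is the kernel of a surjection $\mu_n^5/\mu_n\to G$. Put $\e(r)=\exp(2\pi\sqrt{-1}\,r)$ and $\zeta=\e(1/n)$. Let $g_i\in G$ be the image of the automorphism which multiplies $y_i$ by $\zeta$. The $g_i$ generate $G$, their product is 1, and $g_i$ fixes pointwise the divisor $z_i=0$ of $\P_\Delta$.

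Let $\Lambda$ be the character group of $G$, written additively. We identify $\lambda\in\Lambda$ with the element $(\lambda_0,\ldots,\lambda_4)$ of $(\Q/\Z)^5$ such that $\lambda(g_i)=\e(\lambda_i)$. We call $\lambda$ \emph{full} if all the $\lambda_i$ are nonzero. Its \emph{age} is the integer $|\lambda|=\sum\fr{\lambda_i}$, where $\fr{r}\in[0,1)$ denotes the fractional part. If $m\in\Z^4$ has barycentric coordinates $(r_i)$ with respect to $\Delta$, the monomial $x^{m-m_0}$ restricts on $G$ to the character $(r_i \bmod \Z)$, and every character is obtained in this way. Hence:

\smallskip
(A) $\Delta$ has width one if and only if one of the 15 equations $\lambda_i=0$, $\lambda_i+\lambda_j=0$ $(i\neq j)$ holds identically on $\Lambda$. Indeed width one means that a proper partial sum of the $r_i$ is integral on $\Z^4$, and we may replace this sum by the complementary one.

(B) $\Delta$ is empty if and only if no element of $\Lambda$ has age 1.

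\smallskip
\noindent Since $|\lambda|+|-\lambda|$ is the number of nonzero coordinates of $\lambda$, (B) implies:

\smallskip
(C) If $\Delta$ is empty, a nonzero character which is not full has exactly four nonzero coordinates, and has age 2. In particular any two of the $g_i$ generate $G$.

\begin{lem}\label{hodge}
Each full character $\lambda$ occurs exactly once in $\H^3(\X,\C)$, with Hodge type $(4-|\lambda|,|\lambda|-1)$. These eigenlines span $\pi^*\H^3(X,\C)$. Any other character which occurs has exactly three nonzero coordinates.
\end{lem}
\pr The primitive cohomology of a Fermat hypersurface is a sum of lines, one for each character with all coordinates nonzero; for $F$ the Hodge types are as in the statement (\cite{S1}, \S1). This describes $\H^3(X,\C)=\H^3(F,\C)^K$. Since $X$ has quotient singularities, its cohomology is pure and $\pi^*$ is injective.

We now compare the Euler characteristics with compact support of $\X$ and $X$, in the Grothendieck group of mixed Hodge structures with an action of $G$. By purity their parts of weight 3 are $-\H^3(\X)$ and $-\H^3(X)$. Let $O$ be an orbit of $T$ in $\P_\Delta$. If $\dim O\geq 3$, $\pi$ is an isomorphism over $X\cap O$. In general $\pi^{-1}(X\cap O)$ is a disjoint union of products $(X\cap O)\times T'$, where $T'$ is a torus on which $G$ acts by translations. So the only terms of odd weight in the difference come from the orbits of dimension 2, through the weight 1 part of $\H^1_c(X\cap O)$. This part is the space of $K$-invariants in the $\H^1$ of a Fermat curve $F\cap\{y_i=y_j=0\}$, and its characters have exactly three nonzero coordinates.\qed

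\medskip
Suppose now that $\Delta$ is empty, of width $\geq 2$. The group attached to an empty 4-simplex is cyclic \cite{BBBK}. Choose a generator $\alpha=(a_0,\ldots,a_4)/n$ of $\Lambda$, with $a_i\in\Z/n$, and let $g\in G$ be defined by $\alpha(g)=\zeta$. Then $g_i=g^{a_i}$ and $\sum a_i=0$. By (A) and (C),
\begin{equation}\label{wide}
a_i\neq 0\ ,\quad a_i+a_j\neq 0\ \hbox{ for } i\neq j\ ,\quad\hbox{and the } d_i:=\gcd(a_i,n)\hbox{ are pairwise coprime.}
\end{equation}
In particular $n\geq 3$. Define polynomials in $\Z[t]$ by
\[Q_i=\frac{t^{d_i}-1}{t-1}\ ,\qquad \Psi=(t-1)\,Q_0\cdots Q_4\ ,\qquad \Phi=\frac{t^n-1}{\Psi}\ .\]
The roots of $\Phi$ are the $\zeta^k$ for which $k\alpha$ is full.

\begin{lem}\label{int}
If $\Delta$ is empty of width $\geq 2$, the $\Z[G]$-module $L=\H_3(\X,\Z)/\mathrm{torsion}$ is isomorphic to $\Z[t]/(\Phi)$, with $g$ acting as $t$. It is indecomposable.
\end{lem}
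\pr By (C) and Lemma~\ref{hodge}, $\pi_*$ identifies $L$ with a lattice in $\H_3(X,\Q)$, compatibly with the intersection forms, and $g$ has characteristic polynomial $\Phi$ on this space.

\smallskip
a) \emph{$G$ acts trivially on the cokernel of $\pi_*:\H_3(\X,\Z)\to\H_3(X,\Z)$.} This cokernel is dual to the kernel of $\pi^*:\H^3(X,\Q/\Z)\to\H^3(\X,\Q/\Z)$. A fiber of $\pi$ is the fiber over the fixed point in a toric resolution of an affine toric variety. It has the homotopy type of that resolution, so it is connected and simply connected (\cite{F}, \S3.2). By the Leray spectral sequence, $\ker\pi^*$ is therefore a quotient of $\H^0(X,R^2\pi_*(\Q/\Z))$.

At a point $x$ in the support of $R^2\pi_*(\Q/\Z)$, two coordinates $z_i,z_j$ vanish. Then $x$ is fixed by $g_i$ and $g_j$, hence by $G$. So $G$ lies in the stabilizer of $x$ in $T$, which is a connected group acting on $\pi^{-1}(x)$. Thus $G$ acts trivially on every stalk of our sheaf, and a) follows.

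\smallskip
b) \emph{Construction of an element $u\in L$.} In the chart $y_1^n+\ldots+y_4^n=1$ of $F$, the points with real non-negative coordinates form a 3-simplex. Let $\sigma$ be its image in $X$, viewed as a singular chain. The face $y_i=0$ of $\sigma$ is fixed by $g_i$, hence by $g^{d_i}$, so that
\[c=(g-1)\,Q_1(g)\cdots Q_4(g)\,\sigma\]
is a cycle. By a), the class $u$ of $(g-1)c$ belongs to $L$.

\smallskip
c) \emph{The intersection form.} For $v,w\in\H_3(X,\Q)$ put $h(v,w)=\sum_{\gamma\in G}(v\cdot\gamma w)\,\gamma\in\Q[G]$. This form is $\Q[G]$-linear in $v$, and antilinear in $w$ for the involution $\gamma\mapsto\gamma^{-1}$. The quotient map $q:F\to X$ satisfies $q_*v\cdot q_*w=\sum_{\kappa\in K}v\cdot\kappa w$, so $h$ is induced by the analogous form on $\H_3(F,\Q)$. The latter was computed by Pham (\cite{P}; see also \cite{L}, \S2). For the image $e=(1-g_1)\cdots(1-g_4)\,\sigma$ of the Pham cycle, his formula gives
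\[h(e,e)=\pm(1-g_0)(1-g_1)\cdots(1-g_4)\ .\]
Now $1-g_i$ and $(g-1)Q_i(g)$ generate the same ideal of $\Z[G]$. It follows that $\Z[G]\,e=\Z[G]\,(g-1)^2u$, and that
\[(g-1)^4\,h(u,u)\,\Z[G]\ =\ h(e,e)\,\Z[G]\ =\ (g-1)^4\,\Psi(g)\,\Z[G]\ .\]
Both $h(u,u)$ and $\Psi(g)$ lie in $(g-1)\Q[G]$, where multiplication by $g-1$ is injective. Hence
\[h(u,u)\,\Z[G]=\Psi(g)\,\Z[G]\ .\]

\smallskip
d) \emph{$u$ generates $L$.} By c), the annihilator of $h(u,u)$ in $\Q[G]$ is generated by $\Phi(g)$, which kills $u$. So $u$ has the same annihilator, and for reasons of dimension it generates $\H_3(X,\Q)$ over $\Q[G]$. Let $v=au$ be an element of $L$, with $a\in\Q[G]$. Then $a\,h(u,u)=h(v,u)$ belongs to $\Z[G]\cap\Psi(g)\Q[G]$. This intersection is $\Psi(g)\Z[G]$, because $\Z[t]/(\Psi)$ is torsion free. Thus $a\,h(u,u)=b\,h(u,u)$ for some $b\in\Z[G]$, and $v=bu$. This proves $L\cong\Z[t]/(\Phi)$.

\smallskip
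e) \emph{$L$ is indecomposable.} Its endomorphism ring is $\Z[t]/(\Phi)$, so we must show that this ring has connected spectrum. The irreducible components are defined by the cyclotomic polynomials $\Phi_d$, where $d$ divides $n$ but none of the $d_i$. If $d<n$ is such an integer, choose a prime $p$ with $dp\mid n$. Then $dp$ is also such an integer, and the two components meet, since $\Phi_{dp}$ is a power of $\Phi_d$ modulo $p$. So every component is joined by a chain to the one defined by $\Phi_n$.\qed

\medskip
We will express Hodge types through the Bernoulli function $\saw{r}$, equal to $\fr{r}-\frac12$ for $r\notin\Z$ and to $0$ for $r\in\Z$. It is odd, and satisfies for every integer $p\geq 1$
\begin{equation}\label{dist}
\sum_{j=0}^{p-1}\saw{r+j/p}=\saw{pr}\ .
\end{equation}
For curves we need the following classical fact.

\begin{lem}\label{curve}
Let $\varphi$ be an automorphism of order $d$ of a smooth projective curve $C$. Assume that a primitive $d$-th root of unity $\eta$ is a simple eigenvalue of $\varphi$ on $\H^1(C,\C)$. Then there are nonzero elements $\beta_1,\beta_2,\beta_3$ of $\frac1d\Z/\Z$, with sum zero, such that for every integer $k$ the $\eta^k$-eigenspace satisfies
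\[h^{0,1}-h^{1,0}=2\sum_j\saw{k\beta_j}\ .\]
\end{lem}
\pr The invariant subspace has even dimension, so $d>1$. Let $\gamma$ be the genus of $C/\langle\varphi\rangle$ and $b$ the number of branch points. The $\eta$-eigenspace has dimension $2\gamma-2+b$. Since a cyclic covering cannot have exactly one branch point, we get $\gamma=0$ and $b=3$. Let $\e(\beta_j)$ be the three local monodromies attached to $\eta$. By the Chevalley--Weil formula, after changing if necessary the sign of all the $\beta_j$, the $\eta^k$-eigenspace is as follows. It is zero if some $k\beta_j$ is zero. Otherwise it is a line, of type $(1,0)$ or $(0,1)$ according as $\sum\fr{k\beta_j}$ is 1 or 2.\qed

\medskip
Finally we quote two arithmetic results. For $a\in\Z/n$, let $s_a$ be the function $k\mapsto\saw{ka/n}$ on $\Z/n$. We have $s_{-a}=-s_a$, hence $s_a=0$ if $2a=0$.

\smallskip
(I) \emph{For every $n$, the functions $s_a$ with $0<a<n/2$ are linearly independent.} This is the main step in the proof of the ``terminal lemma'' (\cite{MS}; \cite{R}, appendix to \S5).

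\smallskip
(II) \emph{Assume that all the prime factors of $n$ are $>8$. If eight nonzero elements $\gamma_1,\ldots,\gamma_8$ of $\frac1n\Z/\Z$ satisfy $\sum\fr{k\gamma_l}=4$ for all $k$ prime to $n$, they form four pairs of opposite elements} (\cite{A}, thm.~A).

\bigskip
\noindent\emph{Proof of the theorem} :
The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear. Suppose that $X$ is birational to $Y\times\P^1$, with $Y$ a smooth projective surface. Then $h^{3,0}(\X)=0$. Since $Y$ is dominated by $F$ we have $b_1(Y)=0$, so $\H^3(Y\times\P^1,\Q)=0$. Resolve the map $Y\times\P^1\dashrightarrow\X$ by blowing up points and smooth curves. As in \cite{CG}, \S3, this exhibits $J\X$ as a direct factor of a product of Jacobians. The indecomposable factors of a principally polarized abelian variety are uniquely determined as subvarieties, so (iii) holds.

\smallskip
Now assume (iii), and write $J\X=JC_1\times\ldots\times JC_r$ with the $C_j$ of positive genus. We identify $\H^3(\X,\Q)(1)$ with $\bigoplus\H^1(C_j,\Q)$. By the same uniqueness, $G$ permutes the factors. By the Torelli theorem, the automorphism group of a polarized Jacobian $JC$ is $\Aut(C)$ or $\Aut(C)\times\{\pm1\}$; in genus 1, $\Aut(C)$ stands for the automorphisms fixing the origin.

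For $\lambda\in\Lambda$, let $\delta(\lambda)$ be the difference $h^{1,2}-h^{2,1}$ for the $\lambda$-eigenspace of $\H^3(\X,\C)$. By Lemma~\ref{hodge} a full character has age 2 or 3, and satisfies
\begin{equation}\label{delta}
\delta(\lambda)=2\sum_i\saw{\lambda_i}\ .
\end{equation}
If $\Delta$ is empty this formula holds for every $\lambda$: by (C) and Lemma~\ref{hodge}, both sides vanish when $\lambda$ is not full.

\medskip
\emph{First case: $\Delta$ is empty.} We assume that its width is $\geq 2$, and use the notation of \eqref{wide}. Put $S=s_{a_0}+\ldots+s_{a_4}$, so that $\delta(k\alpha)=2S(k)$. Define the \emph{length} of a linear combination of the $s_a$ as the sum of the absolute values of its coordinates in the basis (I). By \eqref{wide} there is no cancellation in $S$: the length of a partial sum of $S$ is the number of its terms with $a_i\neq n/2$. Moreover at most one $a_i$ is equal to $n/2$.

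By Lemma~\ref{int}, we have $r\geq 1$ and $G$ permutes the factors transitively. Suppose that $r>1$, and let $p$ be a prime factor of $r$, hence of $n$. The Hodge structure $\H^3(\X,\Q)$ is induced from the subgroup of index $r$ of $G$, so $S(k+n/p)=S(k)$ for all $k$. Summing over the translates by multiples of $n/p$ and using \eqref{dist}, we get
\[p\sum_{p\,\nmid\, a_i}s_{a_i}=\sum_{p\,\nmid\, a_i}s_{pa_i}\ .\]
The indices on the left are prime to $p$ and those on the right are not, so by (I) both sides vanish. But $p$ divides at most one $a_i$, so the sum on the left has length $\geq 3$. This contradiction shows that $J\X$ is the Jacobian of a single curve $C$.

\smallskip
If $g$ acts on $JC$ through an automorphism of $C$, this automorphism has order $n$, and $\zeta$ is a simple eigenvalue. Lemma~\ref{curve} gives $S=s_{b_1}+s_{b_2}+s_{b_3}$ for some $b_j\in\Z/n$. This is impossible, because $S$ has length $\geq 4$.

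\smallskip
Therefore $\Aut(JC)=\Aut(C)\times\{\pm1\}$ and $g$ acts as $-\varphi$, with $\varphi\in\Aut(C)$. Then $n$ is even and $\varphi^n=1$. At most one $a_i$ is even and their sum is even, so exactly four of them are odd.

We claim that none of these four is equal to $n/2$. Suppose for instance that $a_0=m$, with $n=2m$ and $m$ odd. The characters $2l\alpha$ are not full, so $0=S(2l)=\sum_{i\geq1}\saw{la_i/m}$ for all $l$. The numbers $a_1,\ldots,a_4$ are prime to $m$, and $m\geq 3$. By (I), applied to $m$, they form two pairs of opposite elements modulo $m$. One of these pairs consists of odd numbers, which are then opposite modulo $n$. This contradicts \eqref{wide} and proves the claim.

If $4\mid n$, $-\zeta$ is a primitive $n$-th root of unity and a simple eigenvalue of $\varphi$. Otherwise $2\alpha$ is full by the claim, and the same is true of $-\zeta^2$. In both cases $\varphi$ has order $n$, and by Galois conjugation $\zeta$ is a simple eigenvalue of $\varphi$. The $\zeta^k$-eigenspace of $g$ is the $\zeta^{k+n/2}$-eigenspace of $\varphi$, so Lemma~\ref{curve} gives $b_1,b_2,b_3\in\Z/n$, with sum zero, such that
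\[S(k)=\sum_{j}s_{b_j}(k+n/2)\qquad\hbox{for all }k\ .\]
If $b$ is even, $s_b(k+n/2)$ is equal to $s_b(k)$. If $b$ is odd, it is equal to $s_{2b}(k)-s_b(k)$ by \eqref{dist}. Now keep on both sides only the terms with odd index. On the left we find length 4, by the claim. On the right we find length $\leq 2$, since at most two of the $b_j$ are odd. This contradiction settles the first case.

\medskip
\emph{Second case: the prime factors of $n$ are $\geq 17$.} Let $\lambda$ be a full character. The representation $\H^3(\X,\C)$ is a sum of induced representations, one for each orbit of $G$ on the factors. By Lemma~\ref{hodge} and Frobenius reciprocity there is a factor $JC$, with stabilizer $G'$, such that $\lambda_{|G'}$ occurs exactly once in $\H^1(C,\C)$. For $k$ prime to $n$ the same holds for the conjugate character $k\lambda_{|G'}$, and its eigenline has type $(1,0)$ if and only if that of $k\lambda$ has type $(2,1)$.

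Since $G'$ has odd order, it acts through $\Aut(C)$. We apply Lemma~\ref{curve} to the quotient of $C$ by the kernel of $\lambda_{|G'}$. In view of \eqref{delta} we obtain nonzero elements $\beta_1,\beta_2,\beta_3$ of $\frac1n\Z/\Z$ such that
\[\sum_i\saw{k\lambda_i}=\sum_j\saw{k\beta_j}\qquad\hbox{for all $k$ prime to }n\ .\]
By (II) the eight elements $\lambda_0,\ldots,\lambda_4,-\beta_1,-\beta_2,-\beta_3$ form four pairs of opposite elements. At least one pair consists of two of the $\lambda_i$.

Thus every element of $\Lambda$, full or not, satisfies one of the 15 equations in (A). A proper subgroup of $\Lambda$ has index $\geq 17$, so 15 proper subgroups cannot cover $\Lambda$. Hence one of the equations holds identically, and $\Delta$ has width one.\qed

\bigskip
\noindent\emph{Proof of Corollary~\ref{kol}} :
Here $\Delta$ lies in the affine lattice of Laurent monomials of degree $d$. The matrix of exponents has determinant $k_0\cdots k_4+1$, so $n=w^*$. Looking at the exponent of $x_i$ we see that $k_i\lambda_i+\lambda_{i-1}=0$ for all $\lambda\in\Lambda$. Hence every nonzero character is full, and each coordinate maps $\Lambda$ isomorphically onto $\frac1n\Z/\Z$.

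If $\Delta$ is not empty, (B) and Lemma~\ref{hodge} give $h^{3,0}(\X)\neq0$; then $X$ is not rational, and the width is not one. If $\Delta$ is empty the theorem applies. In all cases $X$ is rational if and only if $\Delta$ has width one. We conclude by (A), since
\[\lambda_i+\lambda_{i-1}=(1-k_i)\lambda_i\qquad\hbox{and}\qquad\lambda_{i+1}+\lambda_{i-1}=(1+k_ik_{i+1})\lambda_{i+1}\ .\]
\qed

\begin{rem}
Some hypothesis on $\Delta$ is needed, since the quadric $1+\sum x_i^2=0$ has width two. On the other hand the theorem gives a sequence of counterexamples to the L\"uroth problem with very short equations. For $n$ prime to 6, consider the threefold
\[s^3(1+x+y+sx^2)+t^ny^2=0\ .\]
It is a conic over $\C(s,t)$, which acquires a rational point at infinity when we put $t=-w^2$; so it is unirational. The group $\Lambda$ is generated by $(4,-6,-2,3,1)/n$. Its nonzero elements are full and $h^{3,0}=0$, so $\Delta$ is empty. By (A), the threefold is rational for $n=1,5,7$, and for no other $n$ prime to 6. For $n=11$ it is birational to the Klein cubic.
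\end{rem}

\begin{thebibliography}{BBBK}

\bibitem[A]{A} N. Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}. Math. Ann. \textbf{266} (1983), 23--54.

\bibitem[BBBK]{BBBK} M. Barile, D. Bernardi, A. Borisov, J.-M. Kantor, \emph{On empty lattice simplices in dimension $4$}. Proc. Amer. Math. Soc. \textbf{139} (2011), 4247--4253.

\bibitem[B]{B} A. Beauville, \emph{Non-rationality of the symmetric sextic Fano threefold}. Geometry and arithmetic, 57--60, Eur. Math. Soc., Z\"urich, 2012.

\bibitem[CKPZ]{CKPZ} L. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, \emph{An atomic approach to Shokurov's conic-bundle conjecture}. Preprint arXiv:2610.41174.

\bibitem[CP]{CP} I. Cheltsov, J. Park, \emph{Birationally rigid Fano threefold hypersurfaces}. Mem. Amer. Math. Soc. \textbf{246} (2017).

\bibitem[CG]{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}. Ann. of Math. \textbf{95} (1972), 281--356.

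\bibitem[F]{F} W. Fulton, \emph{Introduction to toric varieties}. Princeton University Press, 1993.

\bibitem[IS]{IS} \'O. Iglesias-Vali\~no, F. Santos, \emph{The complete classification of empty lattice $4$-simplices}. Rev. Mat. Iberoam. \textbf{37} (2021), 2399--2432.

\bibitem[K1]{K1} J. Koll\'ar, \emph{Rational curves on algebraic varieties}. Springer, Berlin, 1996.

\bibitem[K2]{K2} J. Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?} Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem[L]{L} E. Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces}. Adv. Stud. Pure Math. \textbf{58} (2010), 47--67.

\bibitem[M]{M} S. W. Moe, \emph{On stable rationality of polytopes}. Preprint arXiv:2311.01144.

\bibitem[MS]{MS} D. Morrison, G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}. Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

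\bibitem[NO]{NO} J. Nicaise, J. C. Ottem, \emph{Tropical degenerations and stable rationality}. Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem[P]{P} F. Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}. Bull. Soc. Math. France \textbf{93} (1965), 333--367.

\bibitem[R]{R} M. Reid, \emph{Young person's guide to canonical singularities}. Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\bibitem[S1]{S1} T. Shioda, \emph{The Hodge conjecture for Fermat varieties}. Math. Ann. \textbf{245} (1979), 175--184.

\bibitem[S2]{S2} T. Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}. Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem[UY]{UY} G. Urz\'ua, J. I. Y\'a\~nez, \emph{Characterization of Koll\'ar surfaces}. Algebra Number Theory \textbf{12} (2018), 1073--1105.

\bibitem[W]{W} G. K. White, \emph{Lattice tetrahedra}. Canad. J. Math. \textbf{16} (1964), 389--396.

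\bibitem[Z]{Z} Yu. Zarhin, \emph{Cubic surfaces and cubic threefolds, Jacobians and intermediate Jacobians}. Progr. Math. \textbf{270} (2009), 687--691.

\end{thebibliography}
\end{document}
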